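\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\mathfrak p}

\title{Groups with commutator relations\\ of exceptional and orthogonal types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to the center the groups with root subgroups indexed by \(\mathsf E_6\), \(\mathsf E_7\), \(\mathsf E_8\), \(\mathsf F_4\), or by \(\mathsf B_\ell\), \(\mathsf D_\ell\) with \(\ell \geq 4\). The only assumptions are that the root subgroups generate the group, satisfy the Chevalley commutator formula, and can be recovered from commutators of each other. Such a group is determined modulo its center by its commutator maps, and all consistent systems of such maps occur. In the simply laced case it is an elementary Chevalley group over a commutative, possibly non-unital ring graded by the root lattice. We also find all normal subgroups. In particular, the centrality of \(\mathrm K_2\) and the sandwich classification hold for all crystallographic \(\mathsf F_4\)-graded groups.
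\end{abstract}

\section{Introduction}

The elementary subgroup of a Chevalley group with root system \(\Phi\) over a commutative ring is generated by root subgroups \(G_\alpha\), and the ring multiplication is encoded in their commutators. It is a classical problem to decide how much of this structure is forced by the shape of the commutator formula.

If every non-trivial root element is a part of a Weyl element, the answer is given by the theory of spherical buildings and abstract root subgroups \cite{timmesfeld, tits}. Groups with at least one Weyl element for each root are called root graded. In rank at least \(3\) their commutator maps were described by Z.~Shi \cite{shi} in the simply laced case, and by T.~Wiedemann \cite{wiedemann} and E.~Voronetsky \cite{v-graded} in the doubly laced case. The corresponding existence theorem is proved in \cite{v-graded}, see also \cite{dmw}. Groups without Weyl elements \cite{loos-neher} appear as soon as the ring has no identity or the root subgroups are twisted by line bundles. Voronetsky coordinatized such groups of types \(\mathsf A_\ell\) \cite{v-a} and \(\mathsf{BC}_\ell\) \cite{v-bc} by associative rings and odd form rings with Peirce decompositions. These results do not cover the exceptional root systems.

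All these coordinatization theorems over rings present \(G\) as a factor-group of a Steinberg group by an unknown normal subgroup. To recognize \(G\) itself one has to show that this subgroup is central. For Chevalley groups over unital rings this follows from two substantial results, the description of normal subgroups \cite{abe, vaserstein} and the centrality of \(\mathrm K_2\) \cite{lsv, sinchuk, vdk}. Both have versions for isotropic reductive group schemes \cite{stavrova-stepanov, v-isotropic}. They do not apply to general \(\mathsf F_4\)-graded groups, whose coordinate algebras may be degenerate and infinitely generated. The lack of a normal subgroup theorem in the non-unital case is pointed out in the introduction of \cite{v-bc}.

We solve the whole recognition problem for the root systems
\[
    \mathsf B_\ell,\ \mathsf D_\ell \ (\ell \geq 4), \quad
    \mathsf E_6,\ \mathsf E_7,\ \mathsf E_8,\ \mathsf F_4 .
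\]
From now on \(\Phi\) is one of them, and long roots have square length \(2\). In the simply laced case all roots are long. We consider groups \(G\) with subgroups \(G_\alpha\), \(\alpha \in \Phi\), satisfying the following conditions, where \(G_\gamma = 1\) for \(\gamma \notin \Phi\).
\begin{enumerate}[label = {(C\arabic*)}]
    \item \label{c1} \([G_\alpha, G_\beta] \leq \langle G_{i\alpha + j\beta} \mid i, j \in \{1, 2, \ldots\} \rangle\) whenever \(\alpha + \beta \neq 0\).
    \item \label{c2} The subgroups \(G_\alpha\) generate \(G\).
    \item \label{c3} \(G_{\alpha + \beta} \leq \langle [G_\alpha, G_\beta], G_{\alpha + 2\beta} \rangle\) if \(\alpha\) is long and \((\alpha, \beta) = -1\).
\end{enumerate}
For simply laced \(\Phi\) the conditions \ref{c1} and \ref{c3} just say that \([G_\alpha, G_\beta] = G_{\alpha + \beta}\) for \(\alpha + \beta \neq 0\). We assume nothing about opposite root subgroups or about intersections of root subgroups.

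A \(\Phi\)-ring is a family of abelian groups \(P_\alpha\) with commutator maps that are consistent on every open half-space of roots. It is idempotent if the analogue of \ref{c3} holds, and centerless if the commutator maps have no annihilators. Precise definitions are given in section~\ref{s-scalars}. Our main result is

\begin{theorem*}
    Let \(G\) satisfy \ref{c1}--\ref{c3}.
    \begin{enumerate}
        \item The root subgroups of \(G / \Z(G)\) form a centerless idempotent \(\Phi\)-ring \(P\), and \(G / \Z(G)\) is isomorphic to the factor-group \(\E(P)\) of the Steinberg group \(\St(P)\) by its center.
        \item Every centerless idempotent \(\Phi\)-ring arises in this way.
        \item If \(\Phi\) is simply laced, then there is a commutative ring \(B = \bigoplus_\lambda B_\lambda\) graded by the root lattice such that \(G\) is isomorphic modulo centers to the subgroup \(\langle x_\alpha(B_\alpha) \mid \alpha \in \Phi \rangle\) of the adjoint Chevalley group over \(B \rtimes \mathbb Z\).
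        \item For every normal subgroup \(N\) of \(G\) there is a unique ideal \(I\) of \(P\) with centerless \(P / I\) such that \([C(I), G] \leq N \leq C(I)\), where \(C(I)\) is the kernel of \(G \to \E(P / I)\).
    \end{enumerate}
\end{theorem*}

Thus centerless groups satisfying \ref{c1}--\ref{c3} correspond bijectively to centerless idempotent \(\Phi\)-rings. For example, a simple group generated by subgroups indexed by \(\mathsf E_8\) with \([G_\alpha, G_\beta] = G_{\alpha + \beta}\) for \(\alpha + \beta \neq 0\) is the Chevalley group \(\mathsf E_8(F)\) over a field \(F\). The irreducible root systems of rank at least \(4\) missing from our list are \(\mathsf A_\ell\), \(\mathsf C_\ell\), and \(\mathsf{BC}_\ell\). They admit non-commutative coordinates and are the subject of \cite{v-a, v-bc}.

As far as we know, parts 1 and 4 are new even in the presence of Weyl elements. A crystallographic \(\mathsf F_4\)-graded group is coordinatized by a multiplicative conic alternative algebra \cite[theorem 10.7.8]{wiedemann}, so it satisfies \ref{c1}--\ref{c3}. By our theorem this algebra determines the group up to the center, and the Steinberg group of the algebra is a central extension of the group.

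The proof does not use the known results on \(\mathrm K_2\) and normal subgroups. Its localization step follows the strategy of \cite{lsv, v-k2}, and root elimination is taken from there. We replace the pro-groups of these papers by ordinary Steinberg groups of idempotent \(\Phi\)-rings, using a variant of M.~Tulenbaev's direct limit of polynomial rings \cite{tulenbaev}. This allows us to argue modulo centers and to avoid almost all calculations. In particular, groups without Weyl elements are used in the proof even if \(G\) is root graded.

In section~\ref{s-groups} we show that unipotent subgroups have unique factorization modulo the center. The commutative ring of scalars is constructed in section~\ref{s-scalars}, and the graded ring \(B\) in section~\ref{s-graded}. Section~\ref{s-elim} deals with root elimination. Parts 1 and 2 of the main result are theorems~\ref{unique} and~\ref{exist} from sections~\ref{s-unique} and~\ref{s-exist}. Parts 3 and 4 are deduced in section~\ref{s-normal}.

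\section{Groups with commutator relations} \label{s-groups}

We write \(\up g h = g h g^{-1}\) and \([g, h] = g h g^{-1} h^{-1}\). Recall that the factor-group of a perfect group by its center is centerless. Hence a surjection of perfect groups with central kernel induces an isomorphism modulo centers.

Let \(\Psi \subseteq \Phi\) be the subsystem of long roots, it has type \(\mathsf D_\ell\) or \(\mathsf E_\ell\). If \(\alpha \in \Psi\) and \(\beta \neq \pm\alpha\) is a root, then \((\alpha, \beta) \in \{-1, 0, 1\}\), and \(\alpha + \beta\) is a root only in the first case. For \(\beta \in \Phi\) let
\[
    \Psi_\beta = \{ \alpha \in \Psi \mid (\alpha, \beta) = -1 \}.
\]
The following facts are seen by inspection. A plane always means a two-dimensional vector subspace.
\begin{enumerate}[label = {(F\arabic*)}]
    \item \label{f1} The long roots orthogonal to \(\beta\) span \(\beta^\perp\). Any two elements of \(\Psi_\beta\) are joined by a chain in \(\Psi_\beta\) whose consecutive differences are such roots.
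    \item \label{f2} The set \(\Psi_\beta\) has at least six elements, and a plane through \(\beta\) contains at most two of them. Each element of \(\Psi_\beta\) is orthogonal to another one.
    \item \label{f3} If \(\beta\) is short, then in a suitable orthonormal basis \(\beta = \e_1\), \(\Psi = \{\pm \e_i \pm \e_j \mid i \neq j\}\), and the short roots are \(\pm \e_i\) together with \(\frac12(\pm \e_1 \pm \e_2 \pm \e_3 \pm \e_4)\) in the case of \(\mathsf F_4\). The Weyl group is transitive on the pairs \((\beta, \alpha)\) with short \(\beta\) and \(\alpha \in \Psi_\beta\).
\end{enumerate}

Let \(G\) satisfy \ref{c1}--\ref{c3}. These conditions pass to factor-groups. They imply that all \(G_\alpha\) are abelian, \(G\) is perfect, and \(G\) is the normal closure of the long root subgroups. If a root \(\gamma\) lies in a plane \(\Pi\), then by \ref{f2} we may write
\begin{equation} \label{split}
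    \gamma = \delta + \gamma', \qquad \delta \in \Psi_{\gamma'}, \qquad \delta,\ \gamma',\ \delta + 2\gamma' \notin \Pi.
\end{equation}
So by \ref{c3} the root subgroups outside of any given plane generate \(G\).

We call a set of roots \textit{special} if it lies in an open half-space and contains every root that is a sum of two of its elements. For special \(\Sigma\) the group \(U_\Sigma = \langle G_\alpha \mid \alpha \in \Sigma \rangle\) is nilpotent, and it is the product of its root subgroups taken in any order.

\begin{lemma} \label{annih}
    If \(\alpha \in \Psi_\beta\), then \(G\) is generated by \(G_\alpha\) and all \(G_\gamma\) with \(\gamma + \beta \notin \Phi \cup \{0\}\). In particular, an element of \(G_\beta\) commuting with \(G_\alpha\) is central.
\end{lemma}
\begin{proof}
    The subgroup \(Y\) generated by these root subgroups contains \(G_\gamma\) for long \(\gamma\) with \((\gamma, \beta) \geq 0\). By \ref{f1} and \ref{c3} it contains \(G_\gamma\) for all \(\gamma \in \Psi_\beta\). If \(\beta\) is long, then \(-\beta\) is a sum of two roots from \(\Psi_\beta\). Hence \(Y\) contains all long root subgroups. Every orbit of the Weyl group of \(\Psi\) on the short roots contains some \(\gamma\) with \((\gamma, \beta) > 0\). Then \(G_\gamma \leq Y\), and by \ref{c3} the same holds for the whole orbit.
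\end{proof}

\begin{lemma} \label{factor}
    If \(G\) is centerless and \(\Sigma\) is special, then the product map \(\prod_{\alpha \in \Sigma} G_\alpha \to U_\Sigma\) is bijective for every order of the factors.
\end{lemma}
\begin{proof}
    First let \(\Sigma = \{\gamma \mid (\gamma, \e_1) = 1\} = \{\e_1\} \cup \{\e_1 \pm \e_j \mid j \geq 2\}\) for a short root \(\e_1\). The group \(U_\Sigma\) is abelian. Suppose that \(\prod_{\gamma \in \Sigma} x_\gamma = 1\) with \(x_\gamma \in G_\gamma\). Taking commutators with \(y \in G_{\e_3 - \e_2}\) and then with \(z \in G_{\e_4 - \e_3}\), we get \([[x_{\e_1 + \e_2}, y], z] = 1\). By lemma~\ref{annih} applied twice, \(x_{\e_1 + \e_2} = 1\). The other long factors are trivial by symmetry, so \(x_{\e_1} = 1\) as well.

    In general choose a linear function \(f\) that is positive on \(\Sigma\) and injective on the root lattice. For \(f(\beta) > 0\) let \(U_{>\beta} = \langle G_\gamma \mid f(\gamma) > f(\beta) \rangle\). These groups form a central series, so it suffices to show that every \(x \in G_\beta \cap U_{>\beta}\) is trivial. We use descending induction on \(f(\beta)\), the case of the highest root being obvious. For \(\alpha \in \Psi_\beta\) let \(\Delta\) be the set of roots of the form
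    \[
        i\alpha + \gamma_1 + \ldots + \gamma_k, \qquad i, k \geq 1, \quad \gamma_j \in \Phi, \quad f(\gamma_j) > f(\beta).
    \]

    Suppose that we can choose \(\alpha\) with \(f(\alpha) > 0\). Then \(\Delta\) is special and
    \begin{equation} \label{leading}
        [U_{>\beta}, G_\alpha] \leq U_\Delta, \qquad \alpha + \beta \notin \Delta, \qquad \alpha + 2\beta \notin \Delta.
    \end{equation}
    Indeed, the values of \(f\) exclude \(\alpha + \beta\), and they exclude \(\alpha + 2\beta\) unless \(k = 1\). In that case \(\gamma_1 = 2\beta - (i - 1)\alpha\) would be too long. For \(y \in G_\alpha\) the commutator \([x, y]\) lies in \(G_{\alpha + \beta} G_{\alpha + 2\beta} \cap U_\Delta\), which is trivial by the induction hypothesis. So \(x = 1\) by lemma~\ref{annih}.

    If there is no such \(\alpha\) and \(\beta\) is not the highest root, then \(\beta\) is short. We may assume that \(\beta = \e_1\) and \(f(\e_1) > f(\e_2) \geq |f(\e_j)|\) for \(j \geq 3\). By \ref{f3} every root \(\gamma\) with \((\gamma, \e_2) < 0\) satisfies \(f(\gamma) < f(\e_1)\). Take \(\alpha = \e_2 - \e_1\). Then \(\Delta\) lies in \(\{\gamma \mid (\gamma, \e_2) = 1\}\), only \(i = 1\) occurs, and \eqref{leading} holds again. We finish as before, using the first paragraph instead of the induction hypothesis.
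\end{proof}

For a long root \(\theta\) let \(U^+(\theta)\) and \(U^-(\theta)\) be the subgroups generated by all \(G_\gamma\) with \((\gamma, \theta) > 0\) and \((\gamma, \theta) < 0\) respectively.

\begin{lemma} \label{centralizer}
    Let \(G\) be centerless and \(\theta\) be a long root.
    \begin{enumerate}[label = {\rm (\alph*)}]
        \item If \(\Sigma\) is special and contains \(\theta\), then the centralizer of \(G_\theta\) in \(U_\Sigma\) is \(U_{\Sigma'}\), where \(\Sigma' = \{\gamma \in \Sigma \mid (\gamma, \theta) \geq 0\}\).
        \item The centralizer of \(G_\theta\) in \(U^-(\theta)\) is trivial.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (a) The group \(U_{\Sigma'}\) centralizes \(G_\theta\). Choose \(f\) as in the previous proof, and suppose that a non-trivial product over \(\Sigma \setminus \Sigma'\) in the order given by \(f\) centralizes \(G_\theta\). Write it as \(xu\) with \(1 \neq x \in G_\beta\) and \(u \in U_{>\beta}\). Then \([x^{-1}, y] = [u, y]\) for \(y \in G_\theta\). Both sides are trivial by \eqref{leading} and lemma~\ref{factor}, which contradicts lemma~\ref{annih}.

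    (b) Let \(f\) be a linear function vanishing on \(\pm\theta\) and on no other root. Let \(\Psi^+\) be the set of long roots \(\delta \perp \theta\) with \(f(\delta) > 0\). The group \(U_{\Psi^+}\) normalizes the centralizer in question, and \(U^-(\theta)\, U_{\Psi^+}\) is nilpotent. So if the claim fails, then some \(1 \neq v \in U^-(\theta)\) centralizes both \(G_\theta\) and \(U_{\Psi^+}\). By (a) every root \(\beta\) occurring in \(v\) satisfies \((\beta, \delta) \geq 0\) for all \(\delta \in \Psi^+\). By \ref{f1} its projection to \(\theta^\perp\) is a non-negative combination of \(\Psi^+\), so \(f(\beta) > 0\) or \(\beta = -\theta\). Thus \(v = x v'\), where \(x \in G_{-\theta}\) and \(f\) is positive on the roots of \(v'\).

    Take \(\beta \in \Psi_\theta\) with \(f(\beta) > 0\) and \(y \in G_{\theta + \beta}\). The element \([v, y] = \up x{[v', y]}\, [x, y]\) centralizes \(G_\theta\). Here \([x, y] \in G_\beta\), and the first factor involves only roots \(\gamma\) with \(f(\gamma) > f(\beta)\). By (a) for the special set \(\{\theta\} \cup \{\gamma \mid f(\gamma) > 0\}\) we get \([x, y] = 1\). So \(x = 1\) by lemma~\ref{annih}. Now (a) for the same set gives \(v' = 1\), a contradiction.
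\end{proof}

\section{Construction of the ring of scalars} \label{s-scalars}

Consider abelian groups \(P_\alpha\) for \(\alpha \in \Phi\), skew-symmetric maps \([-, -] \colon P_\alpha \times P_\beta \to P_{\alpha + \beta}\) for \(\alpha + \beta \neq 0\), and maps \(P_\beta \times P_\alpha \to P_{\alpha + 2\beta}\), \((b, a) \mapsto b^{(2)} a\) for short \(\beta\) and \(\alpha \in \Psi_\beta\). We put \(P_\gamma = 0\) for \(\gamma \notin \Phi\), and \(b^{(2)} a = 0\) for the other non-opposite pairs of roots. The \textit{Steinberg relations} are
\begin{align*}
    x_\alpha(a)\, x_\alpha(a') &= x_\alpha(a + a'), \\
    [x_\beta(b), x_\alpha(a)] &= x_{\alpha + \beta}([b, a])\, x_{\alpha + 2\beta}(b^{(2)} a)
    \quad \text{for } \alpha + \beta \neq 0,\ 2\alpha + \beta \notin \Phi .
\end{align*}
They define the \textit{Steinberg group} \(\St(P)\). The generators and relations with roots from a special set \(\Sigma\) define a group \(U_\Sigma(P)\). We say that \(P\) is a \textit{\(\Phi\)-ring} if the product maps \(\prod_{\alpha \in \Sigma} P_\alpha \to U_\Sigma(P)\) are bijective for all special \(\Sigma\). This is the crystallographic version of the \((\Phi, \varnothing)\)-rings from \cite{v-graded}.

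A \(\Phi\)-ring is \textit{idempotent} if \(P_{\alpha + \beta}\) is generated by \([P_\alpha, P_\beta]\) whenever \(\alpha \in \Psi_\beta\). Then \(\St(P)\) satisfies \ref{c1}--\ref{c3}, and we put \(\E(P) = \St(P) / \Z(\St(P))\). A \(\Phi\)-ring is \textit{centerless} if, whenever \(\alpha \in \Psi_\beta\), the only \(b \in P_\beta\) with \([b, P_\alpha] = 0\) and \(b^{(2)} P_\alpha = 0\) is zero. An \textit{ideal} is a family of subgroups \(I_\alpha \leq P_\alpha\) such that both operations take values in \(I\) if one argument lies in \(I\).

By lemmas~\ref{annih} and~\ref{factor} the root subgroups of a centerless group satisfying \ref{c1}--\ref{c3} form a centerless idempotent \(\Phi\)-ring. Until the end of this section \(P\) is any centerless idempotent \(\Phi\)-ring.

The bracket is biadditive and satisfies the Jacobi identity for any three roots from an open half-space, in particular for linearly independent ones. Indeed, it is the bracket of the Lie ring associated with the central series from the proof of lemma~\ref{factor}. The Steinberg relations also show that \(b^{(2)} a\) is additive in \(a\) and
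\begin{equation} \label{polar}
    (b + b')^{(2)} a = b^{(2)} a + b'^{(2)} a + [b, [b', a]].
\end{equation}
We shall use the following consequence of the Jacobi identity without mention: \([x, [y, z]] = [[x, y], z]\) if the roots of \(x\), \(y\), \(z\) are linearly independent and the sum of the first and the last one is not a root.

\begin{lemma} \label{scalars}
    There is a commutative unital ring \(K\) acting on the groups \(P_\beta\), \(\beta \in \Psi\), such that the brackets between them are \(K\)-bilinear. There are \(K\)-bilinear pairings \(\langle -, - \rangle \colon P_{-\delta} \times P_\delta \to K\) for \(\delta \in \Psi\) such that
    \begin{gather}
        \langle c, d \rangle\, b = [c, [d, b]] \quad \text{for } b \in P_\beta,\ \beta \in \Psi_\delta, \label{pairing} \\
        \langle c, d \rangle = \langle d, c \rangle, \qquad
        \langle c, d \rangle\, d' = \langle c, d' \rangle\, d \quad \text{for } d' \in P_\delta. \label{exchange}
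    \end{gather}
    For all \(\delta\) their images generate the same ideal \(A\). We have \(K = \mathbb Z + A\), \(A = A^2\), \(A P_\beta = P_\beta\), and no non-zero element of \(A\) or \(P_\beta\) is annihilated by \(A\).
\end{lemma}
\begin{proof}
    All roots in this proof are long. For \(\delta \in \Psi_\beta\) let \(A_\beta^\delta \leq \End(P_\beta)\) be the additive group generated by the operators \(\ad c \ad d\) with \(c \in P_{-\delta}\) and \(d \in P_\delta\). If \(\delta = \eps + \delta'\) with \(\delta' \in \Psi_\beta\) and \(\eps \perp \beta\), then
    \begin{equation} \label{invar}
        [c, [[e, d'], b]] = [c, [e, [d', b]]] = [[c, e], [d', b]]
        \quad \text{for } e \in P_\eps,\ d' \in P_{\delta'},\ b \in P_\beta.
    \end{equation}
    So \(A_\beta^\delta \leq A_\beta^{\delta'}\), and by \ref{f1} the group \(A_\beta = A_\beta^\delta\) is independent of \(\delta\).

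    Now take \(\delta' \in \Psi_\beta\) orthogonal to \(\delta\) using \ref{f2}. By the Jacobi identity, \(\ad P_{\pm\delta}\) commutes with \(\ad P_{\pm\delta'}\) on \(P_\gamma\) for \(\gamma \notin \{\pm\delta, \pm\delta'\}\). Hence the elements of \(A_\beta\) commute with each other. Moreover, for \(\phi \in A_\beta^{\delta'}\) the same expression defines an operator \(\phi' \in A_{\beta + \delta}^{\delta'}\) such that
    \[
        \phi' [d, b] = [d, \phi b], \qquad [c, \phi' z] = \phi [c, z]
        \qquad (d \in P_\delta,\ c \in P_{-\delta},\ b \in P_\beta,\ z \in P_{\beta + \delta}).
    \]
    By idempotency the first identity determines \(\phi'\). We obtain additive maps \(t_{\gamma\beta} \colon A_\beta \to A_\gamma\) for \((\beta, \gamma) = 1\), and \(t_{\beta\gamma} = t_{\gamma\beta}^{-1}\) by the second identity. If \(\beta\), \(\gamma\), \(\eta\) have pairwise inner products \(1\), then \(t_{\eta\gamma} t_{\gamma\beta} = t_{\eta\beta}\), because \([[d', d], b] = [d', [d, b]]\) for \(d' \in P_{\eta - \gamma}\), \(d \in P_{\gamma - \beta}\), \(b \in P_\beta\).

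    The pairs with inner product \(1\) are the edges of the convex hull of \(\Psi\). All two-dimensional faces of this polytope are triangles, since the highest root is non-orthogonal to only one simple root. The boundary of the polytope is simply connected. Therefore every element of \(A_\beta\) extends to a unique family in \(\prod_\gamma A_\gamma\) compatible with all the maps \(t\). Let \(A\) be the group of these families and \(K\) be the unital subring of \(\prod_\gamma \End(P_\gamma)\) generated by \(A\). It is commutative, and the brackets are \(K\)-bilinear by compatibility and skew-symmetry.

    Define \(\langle c, d \rangle \in A\) by \eqref{pairing}. The choice of \(\beta \in \Psi_\delta\) is irrelevant by \ref{f1}, since \(\ad c \ad d\) commutes with \(\ad P_\eps\) for \(\eps \perp \delta\). The pairing is \(K\)-bilinear, so \(A\) is an ideal and \(K = \mathbb Z + A\). Also \(P_\beta\) is generated by \([P_{-\delta}, [P_\delta, P_\beta]]\), so \(AP_\beta = P_\beta\) and \(A = A^2\). An element of \(P_\beta\) annihilated by \(A\) is zero because \(P\) is centerless. An element of \(A\) annihilated by \(A\) acts trivially on all \(P_\beta = AP_\beta\), so it is zero too.

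    By \eqref{invar} we have \(\langle x, [y, z] \rangle = \langle [x, y], z \rangle\) if the three roots add up to zero. This expression is skew-symmetric in \(x, y\) and in \(y, z\), hence cyclically invariant. So \(\langle x, [y, z] \rangle = \langle [y, z], x \rangle\), and the pairing is symmetric. Finally, for \(b \in P_\beta\) and \(\beta \in \Psi_\delta\) we have
    \[
        [\langle c, d \rangle d', b] = \langle d, c \rangle [d', b] = [d, [c, [d', b]]] = [\langle c, d' \rangle d, b].
    \]
    Since \(P\) is centerless, \eqref{exchange} follows.
\end{proof}

\begin{lemma} \label{short}
    The groups \(P_\beta\) with short \(\beta\) have \(K\)-module structures such that all brackets are \(K\)-bilinear, \(b^{(2)} a\) is \(K\)-linear in \(a\), and \((\phi b)^{(2)} a = \phi^2\, b^{(2)} a\) for \(\phi \in K\).
\end{lemma}
\begin{proof}
    We use the coordinates from \ref{f3}. For \(\phi \in A\) and \(\delta = \e_1 \pm \e_i\) we want to define an operator on \(P_{\e_1}\) by
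    \[
        \phi [d, b] = [\phi d, b], \qquad d \in P_\delta, \quad b \in P_{\e_1 - \delta}.
    \]
    Choose \(\eta = \e_1 + \e_k\) with \(k \notin \{1, i\}\) and write \(\phi = \sum_s \langle h_s, c_s \rangle\) with \(h_s \in P_\eta\), \(c_s \in P_{-\eta}\). Then
    \[
        [\phi d, b] = \sum_s [[h_s, [c_s, d]], b] = \sum_s [h_s, [c_s, [d, b]]],
    \]
    so the operator is well defined. It is independent of \(\delta\), because the rank is at least \(4\) and one \(\eta\) serves any two choices of \(\delta\). Thus \(P_{\e_1}\) is a \(K\)-module, and all brackets are linear in every long argument.

    Let \(\beta\) be short, \(\beta + \gamma \in \Phi\), and \(c \in P_\gamma\). There is a long root \(\delta\) outside the plane of \(\beta\), \(\gamma\) with \((\delta, \beta) = 1\) and \((\delta, \gamma) \geq 0\). The group \(P_\beta\) is generated by the elements \([d, b']\) with \(d \in P_\delta\), and \([[d, b'], c] = [d, [b', c]]\). So the brackets are also linear in the short arguments.

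    Take \(b \in P_{\e_3}\) and \(d \in P_{\e_1 - \e_3}\). Both sides of
    \[
        \up{x_{\e_3}(b)}{x_{\e_1 - \e_3}(d)} = x_{\e_1 - \e_3}(d)\, x_{\e_1}([b, d])\, x_{\e_1 + \e_3}(b^{(2)} d)
    \]
    act by conjugation on the abelian group \(\bigoplus_{(\gamma, \e_2) = 1} P_\gamma\). Apply them to \(a \in P_{\e_2 - \e_1}\). The components at \(\e_2 + \e_3\) and \(\e_1 + \e_2\) give
    \[
        b^{(2)} [d, a] = [b^{(2)} d, a], \qquad [b, d]^{(2)} a = -[d, [b^{(2)} d, a]].
    \]
    The first identity proves that \(b^{(2)}\) is \(K\)-linear. By the second one \((\phi b')^{(2)} = \phi^2\, b'^{(2)}\) for the generators \(b' = [b, d]\) of \(P_{\e_1}\). This extends to their sums by \eqref{polar}.
\end{proof}

Thus \(b \mapsto b^{(2)}\) is a \(K\)-quadratic map with the polarization \eqref{polar}. Bilinear and quadratic maps admit scalar extension, so for a commutative unital \(K\)-algebra \(R\) all operations extend to \(P_R = P \otimes_K R\).

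\begin{lemma} \label{extension}
    The family \(P_R\) is an idempotent \(\Phi\)-ring.
\end{lemma}
\begin{proof}
    Idempotency is clear. If a special set \(\Sigma\) lies in a plane, then the required group exists for any biadditive brackets and any maps \(b^{(2)} a\) that are additive in \(a\) and satisfy \eqref{polar}. It is a semidirect product of two abelian groups.

    In general we argue by induction on \(|\Sigma|\), cf.\ \cite[theorem 1]{v-graded}. Let \(\alpha \in \Sigma\) be the lowest root for a generic linear function positive on \(\Sigma\). We have to check that the commutator formula defines an action of \(P_\alpha \otimes R\) on \(U_{\Sigma \setminus \{\alpha\}}(P_R)\). The conditions involving only coplanar roots hold by the previous paragraph. The remaining ones say that \(x_\alpha(a)\) preserves the relation for \([x_\beta(b), x_\gamma(c)]\), where \(\alpha\), \(\beta\), \(\gamma\) are linearly independent.

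    After collecting the factors, such a condition becomes one identity in \(a\), \(b\), \(c\) for each root \(i\alpha + j\beta + k\gamma\) with non-negative integer coefficients. Its two sides are homogeneous polynomial laws \cite{roby} of multidegree \((i, j, k)\). Here \(i, j, k \leq 2\). Indeed, in the rank \(3\) root system spanned by \(\alpha\), \(\beta\), \(\gamma\) we may choose a base with two simple roots in the plane of \(\beta\), \(\gamma\). The coefficient of the third simple root is non-zero for \(\alpha\) and at most \(2\) in absolute value for all roots. A homogeneous polynomial law of degree at most \(2\) in each variable is determined by its values on \(K\)-points, since its polarizations are finite differences. So the identity follows from the one in \(P\).
\end{proof}

\section{Construction of the graded ring} \label{s-graded}

Let \(N_{\alpha\beta} = \pm 1\) be the structure constants of a Chevalley basis for \(\Psi\), and let \(Q\) be the lattice spanned by \(\Psi\).

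\begin{theorem} \label{graded}
    For every centerless idempotent \(\Phi\)-ring \(P\) there is a commutative associative ring \(B = \bigoplus_{\lambda \in Q} B_\lambda\), possibly non-unital, with zero annihilator and such that \(B_{\lambda + \mu}\) is additively generated by \(B_\lambda B_\mu\) for all \(\lambda\), \(\mu\). Moreover, \(P_\alpha \cong B_\alpha\) for \(\alpha \in \Psi\), and \([a, b] = N_{\alpha\beta}\, ab\) if \(\alpha, \beta, \alpha + \beta \in \Psi\).
\end{theorem}
\begin{proof}
    Call a \(K\)-module \(M\) reduced if \(AM = M\) and no non-zero element of \(M\) is annihilated by \(A\), cf.\ \cite{quillen}. Let \(M \boxtimes M'\) be the factor-module of \(M \otimes_K M'\) by the elements annihilated by \(A\). Since \(A = A^2\), reduced modules form a symmetric monoidal category with the unit object \(A\). It contains all \(P_\alpha\), \(\alpha \in \Psi\).

    Let \(c, c_s \in P_{-\delta}\) and \(d, d', d'', d_s \in P_\delta\). By \eqref{exchange},
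    \[
        \langle c, d \rangle \sum_s c_s \otimes d_s = \sum_s \langle c_s, d_s \rangle\, c \otimes d,
        \qquad
        \langle c, d \rangle\, d' \otimes d'' = \langle c, d \rangle\, d'' \otimes d'.
    \]
    So the pairing is an isomorphism \(P_{-\delta} \boxtimes P_\delta \to A\), and the symmetry of \(P_\delta \boxtimes P_\delta\) is the identity. Hence \(\bigoplus_{n \in \mathbb Z} P_\delta^{\boxtimes n}\) is a commutative associative algebra, where the negative powers are the powers of \(P_{-\delta}\). Let \(B\) be the \(\boxtimes\)-product of these algebras over the simple roots of \(\Psi\). It is \(Q\)-graded, \(B_0 = A\), and all products \(B_\lambda \boxtimes B_\mu \to B_{\lambda + \mu}\) are isomorphisms.

    For \(\alpha, \beta, \alpha + \beta \in \Psi\) the bracket \(P_\alpha \boxtimes P_\beta \to P_{\alpha + \beta}\) is also an isomorphism. Indeed, if \(\sum_s [a_s, b_s] = 0\), then for \(c \in P_{-\alpha}\) and \(a \in P_\alpha\) we have
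    \[
        \langle c, a \rangle \sum_s a_s \otimes b_s = a \otimes \sum_s [c, [a_s, b_s]] = 0.
    \]
    We now identify \(P_\gamma\) with \(B_\gamma\) for positive \(\gamma\) by induction on the height. If \(\gamma\) is not simple, we choose a simple root \(\alpha\) with \(\gamma - \alpha \in \Psi\) and require that \([a, b] = N_{\alpha, \gamma - \alpha}\, ab\) for \(a \in P_\alpha\), \(b \in P_{\gamma - \alpha}\). Then we identify \(P_{-\gamma}\) with \(B_{-\gamma}\) so that \(\langle c, d \rangle = cd\). All these objects are invertible, so in general \([a, b] = n_{\alpha\beta}\, ab\) for some units \(n_{\alpha\beta}\) of the commutative ring \(\End_K(A)\).

    The constants \(n\) and \(N\) both satisfy
    \[
        n_{\alpha\beta} = -n_{\beta\alpha}, \qquad
        n_{\alpha\beta}\, n_{-\alpha, \alpha + \beta} = 1, \qquad
        n_{\alpha\eps}\, n_{\alpha + \eps, \beta} = n_{\alpha, \eps + \beta}\, n_{\eps\beta},
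    \]
    the last identity for \((\alpha, \eps) = (\eps, \beta) = -1\) and \((\alpha, \beta) = 0\). Suppose that \(\gamma\) is a sum of two positive roots different from the simple root \(\alpha\) chosen for \(\gamma\). Then they have the form \(\alpha + \eps\) and \(\beta\) with \(\eps > 0\) and \(\beta \perp \alpha\). So the last identity gives \(n = N\) for all pairs of positive roots by induction on the height of their sum. The first two identities express all constants of a subsystem of type \(\mathsf A_2\) through any one of them. Hence \(n = N\).
\end{proof}

\begin{example}
    Let \(F\) be a field with a real valuation \(v\) whose value group is dense, and let \(f \colon Q \to \mathbb R\) be a homomorphism. Then \(B_\lambda = \{x \in F \mid v(x) > f(\lambda)\}\) are the components of a ring as in theorem~\ref{graded}. The corresponding subgroup of the Chevalley group of type \(\Psi\) over \(F\) satisfies \ref{c1}--\ref{c3} and has no Weyl elements.
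\end{example}

\section{Root elimination} \label{s-elim}

Fix a root \(\alpha\). We call a pair of roots \(\beta, \gamma \neq \pm\alpha\) \textit{admissible} if their projections to \(\alpha^\perp\) are not antiparallel. In this case \(\alpha\), \(\beta\), \(\gamma\) lie in a special set.

\begin{lemma} \label{elim}
    Let \(J\) be an idempotent \(\Phi\)-ring. Let \(H\) be a centerless group generated by the images of homomorphisms \(y_\beta \colon J_\beta \to H\), \(\beta \neq \pm\alpha\), satisfying the commutator relations for all admissible pairs. Then there are \(y_{\pm\alpha}\) such that all Steinberg relations hold.
\end{lemma}
\begin{proof}
    If all pairs of roots from a special set \(\Sigma\) are admissible, then the maps \(y_\beta\) define a homomorphism \(y \colon U_\Sigma(J) \to H\). Let \(\Pi\) be a plane through \(\alpha\). The previous remark applies to the groups
    \[
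        V_\gamma = U_{\Phi \cap (\Pi + \mathbb R_{>0} \gamma)}(J), \qquad \gamma \in \Phi \setminus \Pi,
    \]
    and by \eqref{split} their images generate \(H\). Each symbol \(x_\beta(b)\) with \(\beta \in \Pi\) acts on \(V_\gamma\) by the commutator formula. These actions satisfy the Steinberg relations with roots from \(\Pi\), because the union of a special subset of \(\Pi\) and the set of roots of \(V_\gamma\) is special.

    We say that \(h \in H\) \textit{realizes} a word \(w\) in these symbols on \(\Pi\) if \(\up h{y(v)} = y(\up w v)\) for all \(\gamma \notin \Pi\) and \(v \in V_\gamma\). Since \(H\) is centerless, a word has at most one realization. The element \(y_\beta(b)\) realizes \(x_\beta(b)\) on \(\Pi\) for \(\beta \in \Pi \setminus \{\pm\alpha\}\).

    Write \(\alpha = \delta + \beta\) with \(\delta \in \Psi_\beta\), and let \(\Pi_0\) be the plane of \(\delta\) and \(\beta\). By idempotency each \(x_\alpha(a)\) is a word in root elements with the roots \(\delta\), \(\beta\), \(\delta + 2\beta\). So it has a realization \(y_\alpha(a)\) on \(\Pi_0\).

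    We claim that \(y_\alpha(a)\) conjugates all \(y_\gamma(c)\), \(\gamma \neq \pm\alpha\), according to the commutator formula. For \(\gamma \notin \Pi_0\) this is the definition. For \(\gamma \in \Pi_0\) choose a decomposition \(\gamma = \delta_1 + \gamma_1\) as in \eqref{split}, and let \(\Sigma\) be the set of roots in \(\mathbb R\alpha + \mathbb R_{\geq 0}\delta_1 + \mathbb R_{\geq 0}\gamma_1\) different from \(\pm\alpha\). The homomorphism \(y\) is defined on \(U_\Sigma(J)\), and \(x_\alpha(a)\) acts on this group. The identity \(\up{y_\alpha(a)}{y(v)} = y(\up{x_\alpha(a)}v)\) holds for the root elements \(v\) with roots outside of \(\Pi_0\), and \(x_\gamma(c)\) is a word in them. This proves the claim.

    Thus \(y_\alpha(a)\) realizes \(x_\alpha(a)\) on every plane through \(\alpha\). We construct \(y_{-\alpha}\) in the same way. Each remaining Steinberg relation involves only roots from one plane through \(\alpha\), so it holds by the uniqueness of realizations.
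\end{proof}

\begin{lemma} \label{crossed}
    Let \(J\) be an ideal of a \(\Phi\)-ring \(P'\), and suppose that \(J\) is idempotent as a \(\Phi\)-ring. Then the kernel of \(\St(J) \to \St(P')\) is central.
\end{lemma}
\begin{proof}
    Let \(H = \E(J)\) and \(a \in P'_\alpha\). For \(\beta \neq \pm\alpha\) and \(b \in J_\beta\) the commutator formula expresses \(\up{x_\alpha(a)}{x_\beta(b)}\) as a product of root elements of \(J\). Let \(y_\beta(b) \in H\) be this product. These elements generate \(H\). They satisfy the relations for admissible pairs, since \(U_\Sigma(J)\) is a normal subgroup of \(U_\Sigma(P')\) for special \(\Sigma\). By lemma~\ref{elim} we get a surjection \(\St(J) \to H\), and so an endomorphism of \(H\).

    These endomorphisms satisfy the Steinberg relations of \(P'\), as we see by evaluating a relation on the root subgroups outside of a plane containing its roots. So \(\St(P')\) acts on \(H\), and the induced action of \(\St(J)\) is by conjugation. An element of the kernel therefore has trivial image in \(H\).
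\end{proof}

\section{Uniqueness of the group} \label{s-unique}

Let \(P\) be a centerless idempotent \(\Phi\)-ring and \(K\) be its ring of scalars. Fix a maximal ideal \(\p\) of \(K\), and let \(S = K \setminus \p\) and \(P_\p = P \otimes_K K_\p\). Consider the ring
\[
    R = K_\p[T][X^r \mid 0 \leq r \in \mathbb Z[1/2]]
\]
and its idempotent ideal \(\mathfrak j\) generated by all \(X^r\) with \(r > 0\). Let \(\Lambda = \mathfrak j \rtimes K[T]\). Then \(J = P \otimes_K \mathfrak j\) is an idempotent \(\Phi\)-ring, and it is an ideal of both \(P_\Lambda\) and \(P_R\). There is an obvious homomorphism \(\Lambda \to R\).

\begin{lemma} \label{limit}
    The \(K[T]\)-algebra \(\Lambda\) is a direct limit of polynomial rings \(K[T, Y_F]\) with transition maps of the form \(Y_F \mapsto s Y_{F'}^m\), where \(s \in S\) and \(m \geq 1\). The element \(X\) is the image of some \(Y_F\).
\end{lemma}
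\begin{proof}
    Let \(F\) run over the finite subsets of \(S \times \mathbb N\), and let \(s_F\) be the product of the first coordinates of the elements of \(F\). Send \(Y_F\) to \(X^{2^{-|F|}} / s_F\). For \(F \subseteq F'\) take the transition map \(Y_F \mapsto s_F^{m - 1} s_{F' \setminus F}^m Y_{F'}^m\) with \(m = 2^{|F' \setminus F|}\). Every element of \(\Lambda\) comes from some stage. A polynomial with zero image has zero constant term in \(Y_F\), and its other coefficients are annihilated by some \(s \in S\). It vanishes once a new pair \((s, n)\) is added to \(F\).
\end{proof}

The next lemma is a form of the Gauss decomposition, proved by the usual reduction to rank one \cite{stein}. Note that only one of the two unipotent factors has denominators.

\begin{lemma} \label{gauss}
    Let \(\theta\) be a long root and \(g \in \St(P)\). There are \(v \in U^+(\theta) \leq \St(P)\), \(u \in U^-(\theta) \leq \St(P_\p)\), and \(\lambda \in K_\p^*\) such that
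    \[
        \up g{x_\theta(a)} = \up{vu}{x_\theta(\lambda a)} \quad \text{in } \St(P_R) \text{ for all } a \in P_\theta \otimes R.
    \]
\end{lemma}
\begin{proof}
    The groups \(\St(P)\) and \(\St(P_\p)\) act by conjugation on the set of maps \(P_\theta \otimes R \to \St(P_R)\). Let \(\Omega\) be the set of maps \(a \mapsto \up u{x_\theta(\lambda a)}\) with \(u\) and \(\lambda\) as in the statement. Let \(\Omega'\) be the union of its translates by \(U^+(\theta) \leq \St(P)\). Root elements orthogonal to \(\theta\) fix \(x_\theta\) and normalize \(U^\pm(\theta)\). So \(\Omega\) is stable under the root elements of \(P_\p\) with \((\gamma, \theta) \leq 0\), and \(\Omega'\) is stable under the root elements of \(P\) with \((\gamma, \theta) \geq 0\).

    Choose a base with the highest root \(\theta\). The simple root \(\alpha\) non-orthogonal to \(\theta\) is long, and \(-\alpha \in \Psi_\theta\). By lemma~\ref{annih} it remains to show that \(\Omega'\) is stable under \(x_{-\alpha}(c)\) for \(c \in P_{-\alpha}\).

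    For \(\mu \in K_\p\) and \(b \in (P_\p)_{-\alpha}\) let \(\xi_{\mu, b}(a) = x_\theta(\mu a)\, x_{\theta - \alpha}([b, a])\). By lemma~\ref{scalars},
    \[
        \up{x_\alpha(e)}{\xi_{\mu, b}} = \xi_{\mu + \langle e, b \rangle,\, b},
        \qquad
        \up{x_{-\alpha}(c)}{\xi_{\mu, b}} = \xi_{\mu,\, b + \mu c}.
    \]
    Hence \(\xi_{\mu, b} \in \Omega\) if \(\mu\) is invertible. Let \(V^+ \leq \St(P)\) and \(V^- \leq \St(P_\p)\) be generated by the positive and the negative root subgroups respectively, excluding those of \(\pm\alpha\). They are normalized by \(x_{\pm\alpha}(P_{\pm\alpha})\), and they preserve \(\Omega'\) and \(\Omega\) respectively. Up to rescaling the argument, an element of \(\Omega'\) is a translate of \(\xi_{1, b}\) by an element of \(V^+ x_\alpha(e)\, V^-\) for some \(e \in P_\alpha\).

    So it suffices to find \(e' \in P_\alpha\) such that \(x_\alpha(-e')\, x_{-\alpha}(c)\, x_\alpha(e)\) sends \(\xi_{1, b}\) to \(\Omega\). The last two factors send it to \(\xi_{\mu,\, b + \mu c}\) with \(\mu = 1 + \langle e, b \rangle\). If \(\mu\) is invertible, take \(e' = 0\). Otherwise take \(e' = e\). Then the first parameter becomes \(1 - \mu \langle e, c \rangle\), which is invertible in the local ring \(K_\p\).
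\end{proof}

\begin{theorem} \label{unique}
    Let \(G\) be a centerless group satisfying \ref{c1}--\ref{c3} and \(P\) be its \(\Phi\)-ring. Then the kernel \(N\) of \(\St(P) \to G\) is the center of \(\St(P)\), so \(G \cong \E(P)\).
\end{theorem}
\begin{proof}
    We only have to show that \(N\) is central. Fix \(\p\) as above and put \(\Gamma = \E(P_R)\). Let \(H' \leq \St(P_\Lambda)\) and \(H \leq \Gamma\) be the images of \(\St(J)\). They are normal subgroups, since for every \(\alpha\) they are generated by root elements with roots different from \(\pm\alpha\). The kernel of \(\St(J) \to H\) is central by lemma~\ref{crossed} and the perfectness of \(\St(J)\). Hence
    \begin{equation} \label{same}
        H' / \Z(H') \cong H / \Z(H),
    \end{equation}
    compatibly with the conjugation by \(\St(P)\).

    By lemma~\ref{limit} the group \(\St(P_\Lambda)\) is the direct limit of the groups \(\St(P_{K[T, Y_F]})\). Each of them maps to \(G\) by \(T \mapsto 0\), \(Y_F \mapsto 1\). These maps define a homomorphism \(\psi\) from \(\St(P_\Lambda)\) to the group of families \((g_F) \in \prod_F G\) modulo the eventually trivial ones, and \(\psi\) kills the image of \(N\). The group \(\overline G = \psi(H') / \Z(\psi(H'))\) is centerless and satisfies \ref{c1}--\ref{c3}. By \eqref{same} we get a surjection \(\pi \colon H \to \overline G\) such that \(\pi(\up g h) = \pi(h)\) for \(g \in N\). We claim that for \(c \in (P_\p)_\beta\)
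    \begin{equation} \label{detect}
        \pi(x_\beta(Xc)) = 1 \quad \Longrightarrow \quad x_\beta(rc) = 1 \text{ in } \Gamma \text{ for all } r \in R.
    \end{equation}
    Indeed, take \(\alpha \in \Psi_\beta\) and \(d \in (P_\p)_\alpha\). Then \(\psi\) kills
    \[
        [x_\beta(Xc), x_\alpha(Xd)] = x_{\alpha + \beta}(X^2 [c, d])\, x_{\alpha + 2\beta}(X^3 c^{(2)} d).
    \]
    For large \(F\) the corresponding element of \(G\) is \(x_{\alpha + \beta}(z)\, x_{\alpha + 2\beta}(z')\), where the images of \(z\) and \(z'\) in \(P_\p\) are multiples of \([c, d]\) and \(c^{(2)} d\) by units of \(K_\p\). By lemma~\ref{factor} we get \([c, d] = 0\) and \(c^{(2)} d = 0\). So \(x_\beta(rc)\) centralizes \(\Gamma_\alpha\), and it is trivial by lemma~\ref{annih}.

    Next we show that every \(g \in N\) centralizes \(\Gamma_\theta\) for every long root \(\theta\). Take \(v\), \(u\), \(\lambda\) from lemma~\ref{gauss}. Since \(v\) centralizes \(\Gamma_\theta\), we may replace \(g\) by \(v^{-1} g v\) and assume that \(v = 1\). Then \(\pi(\up u{x_\theta(J_\theta)}) = \overline G_\theta\). It follows that
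    \begin{equation} \label{commute}
        \pi([u, x_\gamma(b)]) \text{ centralizes } \overline G_\theta
        \quad \text{for } \gamma \in \Psi,\ (\gamma, \theta) \geq 0,\ b \in J_\gamma.
    \end{equation}

    Let \(\gamma \in \Psi\) be orthogonal to \(\theta\) and \(b \in (P_\p)_\gamma\). There are elements \(c_\beta\) of \(P_\p\) such that
    \[
        [u, x_\gamma(rb)] = \prod_{(\beta, \theta) < 0} x_\beta(r c_\beta) \quad \text{for all } r \in R.
    \]
    Higher powers of \(r\) do not occur. They would come from a root \(i\gamma + \beta'\) or \(i\gamma + \beta' + \beta'' = -\theta\) with \(i \geq 2\) and \((\beta', \theta) = (\beta'', \theta) = -1\), and the inner product with \(\gamma\) excludes both cases. Put \(r = X\). By \eqref{commute} and lemmas~\ref{centralizer}(b) and~\ref{factor} for \(\overline G\), all \(\pi(x_\beta(X c_\beta))\) are trivial. By \eqref{detect} the element \(u\) centralizes \(\Gamma_\gamma\). This holds for all long \(\gamma \perp \theta\), so by lemma~\ref{centralizer}(a) and \ref{f1} we have \(u = x_{-\theta}(c)\) in \(\Gamma\) for some \(c \in (P_\p)_{-\theta}\).

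    Now let \(\gamma \in \Psi_{-\theta}\). Then \([u, x_\gamma(rb)] = x_{\gamma - \theta}(r [c, b])\), and the same argument shows that \(u\) centralizes \(\Gamma_\gamma\). So \(u = 1\) in \(\Gamma\) by lemma~\ref{annih}. Therefore \(\pi(x_\theta(X(\lambda - 1) a)) = 1\) for all \(a \in (P_\p)_\theta\), and \(g\) centralizes \(\Gamma_\theta\) by \eqref{detect}.

    We return to \(\St(P)\). By \eqref{same} the map \(h \mapsto [g, h]\) sends the subgroup of \(H'\) generated by the long root elements to \(\Z(H')\). It is then a homomorphism from a perfect group to an abelian one, so it is trivial. In particular, \([g, x_\theta(TXa)] = 1\) in \(\St(P_\Lambda)\) for \(a \in P_\theta\). This identity holds at some finite stage \(F\), where \(X = s Y_F^m\) with \(s \in S\). Substituting \(Y_F = 1\) and \(T = t\), we get \([g, x_\theta(tsa)] = 1\) in \(\St(P)\) for all \(t \in K\). So the ideal
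    \[
        \{ s \in K \mid g \text{ centralizes } x_\theta(Ksa) \}
    \]
    is not contained in \(\p\). Since \(\p\) was arbitrary, \(g\) commutes with \(x_\theta(a)\). Thus the centralizer of \(N\) is a normal subgroup containing all long root subgroups, i.e.\ the whole group.
\end{proof}

\section{Existence of the group} \label{s-exist}

In this section \(P\) is an abstract centerless idempotent \(\Phi\)-ring. As in \cite{dmw}, we realize the group by automorphisms of a Lie ring. Root elimination makes explicit formulas for opposite roots unnecessary.

Let \(I_\beta\) be the set of all \(b \in P_\beta\) such that \([b, P_\gamma] = 0\) for all \(\gamma \neq -\beta\), and let \(L_\beta = P_\beta / I_\beta\). For long \(\beta\) we have \(I_\beta = 0\). The brackets descend to the groups \(L_\beta\).

\begin{lemma} \label{lie}
    The groups \(L_\beta\) generate a centerless Lie ring \(L = L_0 \oplus \bigoplus_{\beta \in \Phi} L_\beta\) graded by the root lattice, with the given brackets for non-opposite roots.
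\end{lemma}
\begin{proof}
    We first check the Jacobi identity in \(P\) for three roots with non-zero sum and without an opposite pair. Up to the Weyl group, the only such triple not contained in an open half-space is \(\e_1 + \e_2\), \(\e_1 - \e_2\), \(-\e_1\). For it we need \([d, [d', b]] = [d', [d, b]]\). We may assume that \(b = [e, b']\) with \(e \in P_{\e_3 - \e_1}\) and \(b' \in P_{-\e_3}\). Then \([d, [d', b]] = [[d, [d', e]], b']\), and this is symmetric in \(d\) and \(d'\).

    Next, an element of \(L_\beta\) commuting with \(L_\alpha\) for a single \(\alpha \in \Psi_\beta\) is zero. Indeed, let \(b \in P_\beta\) and \([b, P_\alpha] \leq I_{\alpha + \beta}\). If \(\alpha + \eps \in \Psi_\beta\) for a long root \(\eps \perp \beta\), then \([b, [e, a]] = [e, [b, a]] = 0\) for \(e \in P_\eps\) and \(a \in P_\alpha\). By \ref{f1} we get \([b, P_\delta] = 0\) for all \(\delta \in \Psi_\beta\). If \(\beta\) is long, then \(b = 0\). If \(\beta\) and \(\gamma\) are short and \(\beta + \gamma \in \Phi\), choose \(\delta \in \Psi_\beta\) with \((\delta, \gamma) = 1\). Then \(b\) commutes with \(P_\delta\) and \(P_{\gamma - \delta}\), hence with \(P_\gamma\). So \(b \in I_\beta\).

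    Let \(\mathfrak D\) be the Lie ring of families \((D \in \End(L_\beta))_\beta\) satisfying the Leibniz rule for all non-opposite pairs of roots. By \eqref{split} such a family is determined by its components outside of any plane. For \(a \in L_\alpha\) and \(c \in L_{-\alpha}\) consider the operator \(D = [\ad a, \ad c]\) on the groups \(L_\beta\), \(\beta \neq \pm\alpha\). We claim that it extends to an element \(D_{a, c} \in \mathfrak D\).

    By the first paragraph \(D\) satisfies the Leibniz rule for the pairs \(\beta\), \(\beta'\) such that \(\beta, \beta', \beta + \beta' \notin \mathbb R\alpha\). Let \(\alpha = \beta + \beta'\) and let \(\gamma\) be a root outside the plane of \(\beta\), \(\beta'\). Expanding \([[b, b'], y]\) by the Jacobi identity, we find that
    \begin{equation} \label{leibniz}
        \bigl[ [Db, b'] + [b, Db'],\, y \bigr] = D[[b, b'], y] - [[b, b'], Dy]
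        \quad (b \in L_\beta,\ b' \in L_{\beta'},\ y \in L_\gamma).
    \end{equation}
    For any two decompositions of \(\alpha\) there is \(\gamma \in \Psi_\alpha\) outside of both planes by \ref{f2}. So \eqref{leibniz} and the second paragraph show that \(D[b, b'] = [Db, b'] + [b, Db']\) is a well-defined endomorphism of \(L_\alpha\), the same for all decompositions of \(\alpha\). Every root \(\gamma \neq \pm\alpha\) lies outside the plane of some decomposition with long \(\beta\). Hence \eqref{leibniz} also gives the Leibniz rule for the pair \(\alpha\), \(\gamma\). The root \(-\alpha\) is treated in the same way, and the claim follows.

    Define a bracket on \(\mathfrak D \oplus \bigoplus_\beta L_\beta\) by \([a, c] = D_{a, c}\) for opposite roots, \([D, b] = Db\), and the commutator in \(\mathfrak D\). It is alternating. By construction and the first paragraph, the Jacobi identity remains to be checked in three cases.
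    \begin{itemize}
        \item For \(D \in \mathfrak D\), \(a \in L_\alpha\), \(c \in L_{-\alpha}\) we need \([D, D_{a, c}] = D_{Da, c} + D_{a, Dc}\). This holds on \(L_\beta\) for \(\beta \neq \pm\alpha\), hence everywhere.
        \item For three roots with zero sum the identity is an equation in \(\mathfrak D\). It holds on all \(L_\gamma\) with \(\gamma\) outside of their plane, since there the elements act by operators \(\ad\) preserving the brackets.
        \item For \(a, a' \in L_\alpha\) and \(c \in L_{-\alpha}\) we need \(D_{a, c}\, a' = D_{a', c}\, a\). On \(L_\gamma\) with \(\gamma \in \Psi_\alpha\) we have \(\ad(D_{a, c}\, a') = [[\ad a, \ad c], \ad a']\). This is symmetric in \(a\) and \(a'\), since \(\ad a\) and \(\ad a'\) commute. It remains to apply the second paragraph.
    \end{itemize}
    Let \(L\) be the subring generated by all \(L_\beta\). Its center is graded, so it is trivial by the second paragraph and the definition of \(\mathfrak D\).
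\end{proof}

\begin{theorem} \label{exist}
    Every centerless idempotent \(\Phi\)-ring \(P\) is the \(\Phi\)-ring of the group \(\E(P)\).
\end{theorem}
\begin{proof}
    Let \(\Sigma\) be special. Apply lemma~\ref{extension} to the dual numbers \(K[\eps]\). The group \(U_\Sigma(P)\) acts by conjugation on the kernel \(\bigoplus_{\beta \in \Sigma} P_\beta\, \eps\) of the reduction modulo \(\eps\), namely
    \begin{equation} \label{exp}
        x_\alpha(a) \colon b \mapsto b + [a, b] + a^{(2)} b.
    \end{equation}
    This action preserves the bracket, as we see from the commutators in \(U_\Sigma(P_{K[\eps, \eps']})\) with \(\eps^2 = \eps'^2 = 0\). It fixes the groups \(I_\beta\) pointwise, so it descends to \(\bigoplus_{\beta \in \Sigma} L_\beta\).

    Let \(\widetilde L\) be the Lie ring generated by the abelian groups \(L_\beta\) subject to the given brackets for non-opposite roots. It is spanned by all \(L_\beta\) and \([L_\alpha, L_{-\alpha}]\). Indeed, \([[L_\alpha, L_{-\alpha}], L_\beta] \leq L_\beta\) for \(\beta \neq \pm\alpha\) by the Jacobi identity, and then for \(\beta = \pm\alpha\) by idempotency. So the kernel of \(\widetilde L \to L\) is an ideal concentrated in degree zero, and it is central.

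    Lemma~\ref{elim} has a Lie analogue with the same proof. In it \(\bigoplus_{\beta \in \Sigma} L_\beta\) replaces \(U_\Sigma(J)\), Lie polynomials replace words, and the adjoint action replaces conjugation. Fix \(a \in P_\alpha\). The maps \(L_\beta \to L\), \(\beta \neq \pm\alpha\), given by \eqref{exp} preserve the brackets for admissible pairs, and their images generate the centerless Lie ring \(L\). So they extend to a surjection \(\widetilde L \to L\), which factors through an endomorphism of \(L\). These endomorphisms satisfy the Steinberg relations, because each relation holds on the generators \(L_\gamma\) with \(\gamma\) outside of a plane containing its roots. Thus \(\St(P)\) acts on \(L\).

    Suppose that \(x_\beta(b)\) acts trivially, and take \(\alpha \in \Psi_\beta\). By \eqref{exp} we have \(b^{(2)} P_\alpha = 0\) and \([b, P_\alpha] \leq I_{\alpha + \beta}\). Then \(b \in I_\beta\) by the proof of lemma~\ref{lie}, so \(b = 0\).

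    Now suppose only that \(x_\beta(b)\) is central in \(\St(P)\). Then \(x_{\alpha + \beta}([b, a])\, x_{\alpha + 2\beta}(b^{(2)} a) = 1\) for all \(a \in P_\alpha\). If \(\beta = \e_1\) is short and \(\alpha = \e_2 - \e_1\), then the action of this element on \(L_{\e_3 - \e_1}\) shows that \(b^{(2)} a = 0\). So \([b, a] = 0\) by the previous paragraph, both for short and for long \(\beta\), and again \(b = 0\). Hence the maps \(P_\beta \to \E(P)\) are injective. By lemma~\ref{factor} the commutator maps of \(\E(P)\) are the given ones.
\end{proof}

\section{Normal subgroups and the simply laced case} \label{s-normal}

Let \(G\) satisfy \ref{c1}--\ref{c3} and \(P\) be the \(\Phi\)-ring of \(G / \Z(G)\). Call an ideal \(I\) of \(P\) \textit{saturated} if \(P / I\) is centerless. For such \(I\) theorem~\ref{unique} gives a surjection \(G \to \E(P) \to \E(P / I)\). Let \(C(I)\) be its kernel and \(G(I)\) be the normal closure of all \(G_\alpha \cap C(I)\).

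\begin{theorem} \label{normal}
    A subgroup \(N \leq G\) is normal if and only if \([C(I), G] \leq N \leq C(I)\) for a saturated ideal \(I\). This ideal is unique. Moreover, \(C(I) / G(I)\) is the center of \(G / G(I)\).
\end{theorem}
\begin{proof}
    Every subgroup in this range is normal. Conversely, let \(N\) be normal. The factor-group of \(G / N\) by its center is centerless and satisfies \ref{c1}--\ref{c3}. By lemma~\ref{factor} its \(\Phi\)-ring is \(P / I\) for a saturated ideal \(I\), and by theorem~\ref{unique} the group itself is \(\E(P / I)\). So \(C(I) / N = \Z(G / N)\), as required.

    If \([C(I), G] \leq N \leq C(I)\) for any saturated \(I\), then \(C(I) / N = \Z(G / N)\), since \(G / C(I)\) is centerless. So \(N\) determines \(C(I)\), and \(C(I)\) determines \(I\) by theorem~\ref{exist}. Finally, the ideal associated with \(N = G(I)\) contains \(I\) by the definition of \(G(I)\). It is contained in \(I\) because \(G(I) \leq C(I)\).
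\end{proof}

\begin{theorem} \label{simply-laced}
    Let \(\Phi\) be simply laced, \(G\) satisfy \ref{c1}--\ref{c3}, and \(B\) be the graded ring associated with \(G / \Z(G)\) by theorem~\ref{graded}. Then \(G / \Z(G) \cong E / \Z(E)\) for the subgroup \(E = \langle x_\alpha(B_\alpha) \mid \alpha \in \Phi \rangle\) of the adjoint Chevalley group over \(B \rtimes \mathbb Z\). If \(G\) is finitely generated, then \(B\) is a finitely generated unital ring. If \(G / \Z(G)\) is simple, then it is the elementary adjoint Chevalley group over a field.
\end{theorem}
\begin{proof}
    The group \(E\) satisfies \ref{c1}--\ref{c3}. It has no non-trivial central root elements, since \(B\) has zero annihilator. So \(E / \Z(E)\) and \(G / \Z(G)\) have the same \(\Phi\)-ring, and they are isomorphic by theorem~\ref{unique}.

    If \(G\) is finitely generated, then the perfect group \(E\) is generated by finitely many root elements. Their arguments generate a subring containing all entries of \(g - 1\) for \(g \in E\) in the adjoint representation. This subring contains all \(B_\alpha\), so it is \(B\). Thus \(B\) is an idempotent ideal of the Noetherian ring \(B \rtimes \mathbb Z\), and it has an identity.

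    Suppose that \(G / \Z(G)\) is simple and \(0 \neq t \in B_0\). The reduction modulo \(tB\) kills the non-central subgroup \(x_\alpha(tB_\alpha)\), so it kills all of \(E\). Hence \(tB_\alpha = B_\alpha\) and \(tB_0 = B_0\). It follows that \(B_0\) is a field and \(B\) is the group algebra of \(Q\) over it. So \(P\) is the \(\Phi\)-ring of the Chevalley group over \(B_0\), and theorem~\ref{unique} applies once more.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abe} E.~Abe. Normal subgroups of Chevalley groups over commutative rings. \textit{Contemp. Math.}, 83:1--17, 1989.

\bibitem{dmw} T.~De~Medts and T.~Wiedemann. From cubic norm pairs to \(G_2\)- and \(F_4\)-graded groups and Lie algebras. arXiv:2602.06147, 2026.

\bibitem{lsv} A.~Lavrenov, S.~Sinchuk, and E.~Voronetsky. Centrality of \(\mathrm K_2\) for Chevalley groups: the pro-group approach. \textit{Israel J. Math.}, 262, 2024.

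\bibitem{loos-neher} O.~Loos and E.~Neher. \textit{Steinberg groups for Jordan pairs}. Birkh\"auser, 2019.

\bibitem{quillen} D.~Quillen. Module theory over nonunital rings. Unpublished notes, 1996.

\bibitem{roby} N.~Roby. Lois polynomes et lois formelles en th\'eorie des modules. \textit{Ann. Sci. \'Ecole Norm. Sup.}, 80:213--348, 1963.

\bibitem{shi} Z.~Shi. Groups graded by finite root systems. \textit{T\^ohoku Math. J.}, 45:89--108, 1993.

\bibitem{sinchuk} S.~Sinchuk. On centrality of \(\mathrm K_2\) for Chevalley groups of type \(\mathsf E_\ell\). \textit{J. Pure Appl. Algebra}, 220:857--875, 2016.

\bibitem{stavrova-stepanov} A.~Stavrova and A.~Stepanov. Normal structure of isotropic reductive groups over rings. \textit{J. Algebra}, 656, 2024.

\bibitem{stein} M.~R.~Stein. Surjective stability in dimension \(0\) for \(\mathrm K_2\) and related functors. \textit{Trans. Amer. Math. Soc.}, 178:165--191, 1973.

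\bibitem{timmesfeld} F.~G.~Timmesfeld. \textit{Abstract root subgroups and simple groups of Lie-type}. Birkh\"auser, 2001.

\bibitem{tits} J.~Tits. \textit{Buildings of spherical type and finite BN-pairs}. Lecture Notes in Math. 386, Springer, 1974.

\bibitem{tulenbaev} M.~S.~Tulenbaev. The Steinberg group of a polynomial ring. \textit{Math. USSR-Sb.}, 45:139--154, 1983.

\bibitem{vdk} W.~van der Kallen. Another presentation for Steinberg groups. \textit{Indag. Math.}, 39:304--312, 1977.

\bibitem{vaserstein} L.~N.~Vaserstein. On normal subgroups of Chevalley groups over commutative rings. \textit{T\^ohoku Math. J.}, 38:219--230, 1986.

\bibitem{v-k2} E.~Voronetsky. Centrality of \(\mathrm K_2\)-functor revisited. \textit{J. Pure Appl. Algebra}, 225, 2021.

\bibitem{v-a} E.~Voronetsky. Groups with \(\mathsf A_\ell\)-commutator relations. Preprint, 2022.

\bibitem{v-bc} E.~Voronetsky. Groups with \(\mathsf{BC}_\ell\)-commutator relations. arXiv:2308.01225, 2023.

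\bibitem{v-graded} E.~Voronetsky. Root graded groups revisited. arXiv:2406.03558, 2024.

\bibitem{v-isotropic} E.~Voronetsky. Locally isotropic Steinberg groups I. Centrality of the \(\mathrm K_2\)-functor. Preprint, 2024.

\bibitem{wiedemann} T.~Wiedemann. Root graded groups. arXiv:2404.02042, 2024.

\end{thebibliography}

\end{document}
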